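\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\title{A short proof of Levin's theorem on $C_p[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Levin's theorem that $C_p(X)$ is an open
continuous linear image of $C_p[0,1]$ whenever $X$ is a finite dimensional
compact metric space. It combines Kolmogorov's approximation scheme with a
counting argument.

\medskip\noindent
{\bf Math. Subj. Class.:} 54C35, 54F45.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $X$ and $Z$ are compacta, that is, compact metric spaces, and maps
are continuous. We write $C(X)$ for the real continuous functions on $X$ with
the supremum norm, and $C_p(X)$ for the same linear space with the pointwise
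topology.

Maps $p_1,\dots,p_N:X\to Z$ induce a linear transformation
\[
L:C(Z)\to C(X),\qquad L(g)=g\circ p_1+\dots+g\circ p_N,
\]
which is continuous for the norm topologies and for the pointwise ones.
The superposition theorem of Kolmogorov \cite{K} and Ostrand \cite{O} provides,
for finite dimensional $X$, maps for which $L$ is onto. Leiderman, Morris and
Pestov \cite{LMP} deduced that $C_p(X)$ is a continuous linear image of
$C_p[0,1]$. Openness is a separate matter: Leiderman, Levin and Pestov
\cite{LLP} found a continuous linear surjection of $C_p[0,1]$ onto itself that
is not open.

We work with maps having the separation property that underlies Kolmogorov's
proof, and call them a Kolmogorov system of defect $n$. Section \ref{systems}
gives the definition, constructs such a system with $Z=[0,1]$ for every compact
$X\subset\R^n$ and every $N\ge2$, and proves the following.

\begin{theorem}\label{zeros}
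Let $p_1,\dots,p_N:X\to Z$ be a Kolmogorov system of defect $n$ with $N>4n$.
For every finite $S\subset Z$ there is $F\subset X$ with $|F|\le|S|$ such that
every $f\in C(X)$ vanishing on $F$ equals $L(g)$ for some $g\in C(Z)$ that
vanishes on $S$ and satisfies $\|g\|\le\|f\|$.
\end{theorem}

The case $S=\emptyset$ says that every $f$ has a preimage of norm at most
$\|f\|$. To see that $L:C_p(Z)\to C_p(X)$ is open, consider a basic neighborhood
$W=\{g:|g|<\delta\text{ on }S\}$ of zero and the set $F$ corresponding to $S$.
Let $|f|<\delta$ on $F$. Truncating $f$ gives $f_1\in C(X)$ with $f_1=f$ on $F$
and $\|f_1\|<\delta$. Then $f_1=L(g_1)$ with $\|g_1\|<\delta$, and
$f-f_1=L(g_2)$ with $g_2=0$ on $S$. So $f=L(g_1+g_2)\in L(W)$. Thus $L(W)$ is a
neighborhood of zero and $L$, being linear, is open.

By the Menger--N\"obeling theorem \cite[Chapter V]{HW}, every finite dimensional
compactum embeds in some $\R^n$. Taking $N=4n+1$ and $Z=[0,1]$ we arrive at
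Levin's theorem.

\begin{theorem}[Levin \cite{L}]\label{main}
If $X$ is a finite dimensional compactum, then there exists a linear surjection
$C_p[0,1]\to C_p(X)$ that is continuous and open.
\end{theorem}

The only earlier proof we know is that of \cite{L}. It first passes to
dimension one by means of Sternfeld's embeddings into products of
one-dimensional compacta. It then treats Kolmogorov-type embeddings into
$[0,1]^3$ by classifying chains, possibly infinite, of points with shared
coordinates. Here both stages are avoided by using $4n+1$ maps instead of the
customary $2n+1$. A count shows that the zeros we have to prescribe stop
spreading after at most $|S|$ steps. Apart from the embedding into $\R^n$, we
use only the theorems of Baire and Tietze.

From \cite{L} we take the plan of proving openness by an approximation that
preserves finitely many zeros. The shifted cubes and the iteration are
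Kolmogorov's, and the use of Baire category is due to Hedberg \cite{He} and
Kahane \cite{Ka}. Gartside and Feng \cite{GF} use additional maps for another
purpose, to improve the norm of a preimage. The count in \ref{closing} is of
the kind familiar from bootstrap percolation and from Hrushovski's
self-sufficient closures \cite{Hr}. Our contribution is its application to
superpositions.

Section \ref{optimal} is a supplement and is not used for Theorem \ref{main}.
It shows, with the help of measures, that the additional maps can be dropped.

\begin{theorem}\label{sharp}
A Kolmogorov system of $N>2n$ maps with defect $n$ induces an open surjection
$C_p(Z)\to C_p(X)$.
\end{theorem}

This applies to Kolmogorov-type embeddings in every dimension and answers
\cite[Problem 4.3]{L} affirmatively. Section \ref{problems} records what our
arguments leave undecided.

\section{Kolmogorov systems}\label{systems}

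An {\em $\epsilon$-grid} for maps $p_1,\dots,p_N$ from $X$ to a metric space
consists of finite families $\mathcal F_1,\dots,\mathcal F_N$ of closed subsets
of $X$ of diameter less than $\epsilon$ such that
\begin{itemize}
\item[(K1)] each point of $X$ is covered by all but at most $n$ of the families;
\item[(K2)] the sets $p_i(Q)$, $Q\in\mathcal F_i$, are disjoint for different
pairs $(i,Q)$.
\end{itemize}
The maps form a {\em Kolmogorov system of defect $n$} if they have an
$\epsilon$-grid for every $\epsilon>0$.

\subsection{Systems on compacta in $\R^n$}\label{existence}

This construction is standard. Let $X\subset\R^n$ and $N\ge2$, and let
$\mathcal O_\epsilon\subset C(X)^N$ be the set of $N$-tuples having an
$\epsilon$-grid. It is open, because the finitely many compact sets in (K2)
stay disjoint under small perturbations of the maps.

To see that it is dense, take $q_1,\dots,q_N\in C(X)$ and $\delta>0$. Given
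$h>0$ and $i$, delete from $\R$ the intervals $(kh,(k+1)h)$ with
$k\equiv i\pmod N$. The $n$-th power of the remaining set is a union of disjoint
closed cubes of side $(N-1)h$. Let $\mathcal F_i$ consist of their non-empty
intersections with $X$. A real number is deleted for at most one $i$, and a
point of $X$ has $n$ coordinates, so (K1) holds. Choose $h$ so small that every
$Q\in\mathcal F_i$ has diameter less than $\epsilon$ and $q_i$ varies by less
than $\delta$ on it. Pick pairwise distinct numbers $a_{i,Q}$ with
$|a_{i,Q}-q_i|<\delta$ on $Q$. By Tietze's theorem there is a map
$r_i:X\to[-\delta,\delta]$ equal to $a_{i,Q}-q_i$ on each $Q\in\mathcal F_i$.
The maps $p_i=q_i+r_i$ satisfy (K2), which proves density.

By Baire's theorem some tuple lies in all the sets $\mathcal O_{1/k}$. Composing
its members with a common affine homeomorphism of $\R$, we get a Kolmogorov
system of defect $n$ with values in $[0,1]$.

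\subsection{Closing up a finite set}\label{closing}

For the rest of this section let $p_1,\dots,p_N$ and $S$ be as in Theorem
\ref{zeros}. For a finite $F\subset X$ put
\[
T(F)=S\cup p_1(F)\cup\dots\cup p_N(F).
\]
Take a grid so fine that none of its sets contains two points of $F$. By (K1)
there are at least $(N-n)|F|$ pairs $(i,x)$ such that $x\in F$ is covered by
$\mathcal F_i$, and by (K2) they give distinct points $p_i(x)$. Hence
$|T(F)|\ge(N-n)|F|$ for every finite $F$.

Start with $F=\emptyset$. As long as there is $x\notin F$ with $p_i(x)\in T(F)$
for more than $n$ indices $i$, add one such point to $F$. Each step adds at most
$N-n-1$ points to $T(F)$, so at every stage
\[
(N-n)|F|\le|T(F)|\le|S|+(N-n-1)|F|,
\]
and therefore $|F|\le|S|$. Thus the process stops. Fix the final set $F$ and
write $T=T(F)$. Then
\begin{equation}\label{closed}
\text{for every $x\notin F$, at most $n$ indices $i$ satisfy $p_i(x)\in T$.}
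\end{equation}

\subsection{An approximation with prescribed zeros}\label{approx}

Put $c=1/(2N+2)$, so that $Nc=\frac12-c$. We claim that for every $f\in C(X)$
vanishing on $F$ there is $g\in C(Z)$ with
\begin{equation}\label{step}
g=0\text{ on }T,\qquad \|g\|\le c\|f\|,\qquad \|f-L(g)\|\le(1-c)\|f\|.
\end{equation}

We may assume that $\|f\|=1$. Let $K_+=\{f\ge\frac12\}$,
$K_-=\{f\le-\frac12\}$ and $K=K_+\cup K_-$. The sets
\[
\{x:\operatorname{dist}(p_i(x),T)>1/k\text{ for all but at most $n$ indices }i\},
\qquad k=1,2,\dots,
\]
are open and increasing, and by \eqref{closed} they cover $X\setminus F$.
One of them contains the compact set $K$. So $T$ has an open neighborhood $U$
(empty if $T$ is empty) such that, for every $x\in K$, at most $n$ indices $i$
satisfy $p_i(x)\in U$.

Take a grid so fine that none of its sets meets both $K_+$ and $K_-$, and put
\[
A_\pm=\Big(\bigcup_{i=1}^N\ \bigcup_{Q\in\mathcal F_i}p_i(Q\cap K_\pm)\Big)
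\setminus U.
\]
By (K2) and $T\subset U$, the closed sets $A_+$, $A_-$ and $T$ are pairwise
disjoint. Choose a map $g:Z\to[-c,c]$ equal to $c$ on $A_+$, to $-c$ on $A_-$
and to $0$ on $T$. Then $\|L(g)\|\le\frac12-c$.

If $x\notin K$, then $|f(x)-L(g)(x)|\le\frac12+(\frac12-c)=1-c$.

If $x\in K_+$, then $g(p_i(x))=c$ unless $\mathcal F_i$ fails to cover $x$ or
$p_i(x)\in U$. There are at most $2n$ such exceptional indices, and each
contributes at least $-c$. Hence
\[
c\le(N-4n)c\le L(g)(x)\le\tfrac12\le f(x)\le1,
\]
and again $|f(x)-L(g)(x)|\le1-c$. The case $x\in K_-$ is symmetric, and
\eqref{step} is proved.

\subsection{Proof of Theorem \ref{zeros}}\label{iteration}

Let $f_0=f$ vanish on $F$. Given $f_k$ vanishing on $F$, choose $g_k$ for it as
in \eqref{step} and put $f_{k+1}=f_k-L(g_k)$. Since every $p_i$ sends $F$ into
$T$, the function $f_{k+1}$ also vanishes on $F$, and the induction continues.
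We have $\|f_k\|\le(1-c)^k\|f\|$ and $\|g_k\|\le c(1-c)^k\|f\|$. So
$g=\sum_{k\ge0}g_k$ is continuous, vanishes on $T\supset S$, and satisfies
$\|g\|\le\|f\|$ and $L(g)=f$. This completes the proofs of Theorems \ref{zeros}
and \ref{main}.\hfill$\square$

\section{Kolmogorov-type embeddings: a supplement}\label{optimal}

Let $X\subset[0,1]^{2n+1}$ be a Kolmogorov-type embedding of an $n$-dimensional
compactum in the sense of \cite{L}. Regard its coordinates as maps into the
disjoint union $Z$ of the $2n+1$ factors. They form a Kolmogorov system of
defect $n$, and $L$ is the transformation considered in \cite{L}. Below,
$p_1,\dots,p_N:X\to Z$ is any Kolmogorov system of defect $n$ with $N>2n$.
Studying superpositions through measures is a method of Sternfeld \cite{S}; we
add a truncation that detects the size of the support.

\subsection{An estimate for measures}\label{measures}

{\em Let $\mu$ be a finite signed Borel measure on $X$. If
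$\nu=\sum_j\mu\circ p_j^{-1}$ is concentrated on a finite set $S$, then $\mu$
is concentrated on at most $|S|$ points.}

Fix $t>0$ and let $H$ be the finite set $\{x:|\mu|(\{x\})\ge t\}$. Define a
positive measure $\lambda$ and a subadditive function $\tau$ by
\[
\lambda(B)=|\mu|(B\setminus H)+t|B\cap H|,\qquad \tau(a)=\min(|a|,t).
\]
Then $\tau(\mu(B))\le\lambda(B)$ for all Borel $B$. Take an $\epsilon$-grid and
put $G_j=X\setminus\bigcup\mathcal F_j$. By (K2), for $Q\in\mathcal F_i$,
\[
\mu(Q)=\nu(p_i(Q))-\sum_j\mu\big(G_j\cap p_j^{-1}(p_i(Q))\big).
\]
Apply $\tau$ and sum over the pairs $(i,Q)$. The disjointness of the sets
$p_i(Q)$ and (K1) give
\begin{equation}\label{upper}
\sum_{i,Q}\tau(\mu(Q))\le t|S|+\sum_j\lambda(G_j)\le t|S|+n\lambda(X).
\end{equation}

Next we check that $\sum_{i,Q}\big(\lambda(Q)-\tau(\mu(Q))\big)\to0$ as
$\epsilon\to0$. At most $N|H|$ terms have $Q\cap H\ne\emptyset$, and in these
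both $\lambda(Q)$ and $\tau(\mu(Q))$ tend to $t$. Every point has a neighborhood
$V$ with $|\mu|(V\setminus H)<t$. By compactness, for small $\epsilon$ the
remaining sets $Q$ therefore have $|\mu|(Q)<t$, and their terms equal
$|\mu|(Q)-|\mu(Q)|=2\min(\mu^+(Q),\mu^-(Q))$. Given $\eta>0$, take disjoint
compact sets $C_\pm$ with $\mu^\pm(X\setminus C_\pm)<\eta$. For small $\epsilon$
each $Q$ misses $C_+$ or $C_-$. As each $\mathcal F_i$ is disjoint, the
remaining terms add up to at most $4N\eta$.

By (K1), $\sum_{i,Q}\lambda(Q)\ge(n+1)\lambda(X)$. Letting $\epsilon\to0$ in
\eqref{upper} we obtain
\[
t|H|+|\mu|(X\setminus H)=\lambda(X)\le t|S|.
\]
As $t$ decreases to $0$, the sets $H$ increase and have at most $|S|$ points,
while $|\mu|(X\setminus H)\to0$. The assertion follows.

\subsection{Proof of Theorem \ref{sharp}}

When $F=T=U=\emptyset$, there are at most $n$ exceptional indices in
\ref{approx}, so $N>2n$ suffices there. By \ref{iteration}, every $f\in C(X)$
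has a preimage of norm at most $\|f\|$. In particular, $L$ is a quotient map for
the norm topologies.

Let $S\subset Z$ be finite and $E=\{g\in C(Z):g=0\text{ on }S\}$. Since $E$ is
closed and of finite codimension, so is $E+\ker L$, and hence so is $L(E)$. By
the Riesz representation theorem, $L(E)$ is the common kernel of finitely many
signed measures $\mu$. For each of them $\nu=\sum_j\mu\circ p_j^{-1}$
annihilates $E$ and so is concentrated on $S$. By \ref{measures}, all these
measures $\mu$ are concentrated on one finite set $F$. Thus every $f$ vanishing
on $F$ lies in $L(E)$. Openness now follows by the argument after Theorem
\ref{zeros}, which uses no bound on $\|g_2\|$.\hfill$\square$

\section{Problems}\label{problems}

Both \ref{closing} and \ref{measures} rely on grids, and not merely on the
surjectivity of $L$. So they do not decide the general question of \cite{LLP},
repeated as Problem 4.1 of \cite{L}.

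\begin{problem}
Suppose that $p_1,\dots,p_N:X\to Z$ have pairwise disjoint images and that $L$
is onto. Must $L:C_p(Z)\to C_p(X)$ be open?
\end{problem}

For $N=2$ the answer is yes \cite{LLP}.

\end{document}
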